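\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{convention}[lemma]{Convention}

\def\ZZ{\mathbb Z}
\def\QQ{\mathbb Q}
\def\RR{\mathbb R}
\def\Oscr{\mathcal O}
\def\Dscr{\mathcal D}
\def\Escr{\mathcal E}
\def\Mscr{\mathcal M}
\def\Wscr{\mathcal W}
\def\Xscr{\mathcal X}
\def\Yscr{\mathcal Y}
\def\Zscr{\mathcal Z}
\def\sA{\mathsf A}
\def\sB{\mathsf B}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\add}{add}

\title[NCCRs for toric singularities with many weights on a line]{Non-commutative crepant resolutions for toric singularities with many weights on a line}
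\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Toric varieties, silting object, noncommutative resolution}
\subjclass[2020]{13A50, 14M25, 14F08}

\begin{document}
\begin{abstract}
Van den Bergh conjectured that every Gorenstein affine toric variety has a non-commutative crepant resolution (NCCR). We prove this for a class of toric singularities with class groups of arbitrary rank, which are in general not quasi-symmetric. We require that some line contains sufficiently many weights and that the weights satisfy a sign condition modulo this line. The NCCR is obtained by truncating complexes supported on the unstable locus.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We work over an algebraically closed field $k$ of characteristic zero. If $R$ is a normal Gorenstein domain and $M\neq 0$ is a finitely generated reflexive $R$-module, then $\End_R(M)$ is called a \emph{non-commutative crepant resolution} (NCCR) provided it has finite global dimension and is a maximal Cohen--Macaulay $R$-module \cite{VdB}. Van den Bergh conjectured that an NCCR exists whenever $R$ is toric \cite[Conjecture 3.7]{VdBICM}.

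A toric ring $R$ (always without torus factors) is determined by its class group $A=\Cl(R)$ and by the classes in $A$ of the invariant prime divisors. We call these classes the \emph{weights} of $R$. The ring is Gorenstein precisely when its weights add up to zero.

The conjecture is known in dimension three \cite{Broomhead,SVdB1,SVdB2}, for class groups of rank one \cite{VdB,Tomonaga,MS}, and when there is a small simplicial resolution with fibres of dimension at most one \cite{SVdB1}. It is also known in the \emph{quasi-symmetric} case, where the weights on every line add up to zero \cite{SVdB}. Beyond that there are results for particular families, such as Segre products \cite{HiN}. Closest to this note is a theorem of Hanihara and Nakajima \cite{HN} on sums of anti-nef line bundles over products of projective spaces. There $A=\ZZ^q$, and each weight is either a basis vector or lies in the negative orthant.

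\medskip

We impose a sign condition of this kind only modulo a line. Let $A$ be a finitely generated abelian group. Fix an isomorphism $A_\QQ\cong\QQ^{q+1}$, written $\chi\mapsto(\chi_0,\dots,\chi_q)$, such that $\chi_0$ is integral on $A$.

\begin{definition}\label{def:adm}
An element $\chi\in A$ is \emph{axial} if $\chi_0\neq0$ and $\chi_1=\dots=\chi_q=0$. An element $\beta\in A$ is \emph{admissible} if it is of one of the following kinds.
\begin{enumerate}
\item[(P)] One of $\beta_1,\dots,\beta_q$ is positive and the others are zero.
\item[(N)] All of $\beta_1,\dots,\beta_q$ are $\le 0$.
\end{enumerate}
No condition is put on $\beta_0$.
\end{definition}

\begin{theorem}\label{main}
For every finite family $\beta^1,\dots,\beta^n\in A$ of admissible elements there is an integer $m_0$ with the following property. Let $R$ be a Gorenstein toric ring with class group $A$, whose weights are $\beta^1,\dots,\beta^n$ together with at least $m_0$ axial elements (counted with multiplicity). Then $R$ has an NCCR.
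\end{theorem}

The axial weights are arbitrary apart from the Gorenstein condition. For instance, take a ring $R'$ from the family of Hanihara and Nakajima, and give it any toric $\ZZ$-grading for which the volume form has degree zero. Adjoin $m$ variables of degree $1$ and $m$ variables of degree $-1$. Theorem \ref{main} concerns the degree zero part of the result for $m\gg0$. The new weights cancel on their line, so they do not make the configuration quasi-symmetric. Explicit examples in every rank $\ge3$ are given in \S\ref{sec:example}.

Theorem \ref{main} is a special case of Van den Bergh's conjecture, and we do not prove the conjecture in general. Both admissibility and the lower bound on the number of axial weights are used in an essential way.

\medskip

The constructions in \cite{VdB,SVdB,HN} select a set of line bundles which generates the derived category of a stacky crepant resolution. We select line bundles which generate only a subcategory. The missing generators are brutal truncations of complexes supported on the unstable locus. The role of the axial weights is to make these complexes so long that they can all be truncated in a suitable degree.

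Two ingredients come from the literature. One is the theory of windows in geometric invariant theory \cite{HL,BFK}. The other is the use of brutal truncation to glue silting objects, which is due to Liu, Vit\'oria and Yang \cite{LVY} and was applied to blowups by Bakhtary \cite{Bakhtary}. We need a variant for the intersection of two subcategories, and we prove it in \S\ref{sec:trunc}. The passage from a silting object to an NCCR is standard and is recalled in Appendix \ref{app}.

\section{Preliminaries and notation}\label{sec:prel}

Let $R$ be as in Theorem \ref{main}. Put $S'=k[x_1,\dots,x_n]$ with $\deg x_i=\beta^i$. The Cox ring of $R$ is
\[
S=S'[u_1,\dots,u_m,v_1,\dots,v_{m'}],\qquad R=S_0,
\]
where the degrees of the $u_j$ (resp.\ $v_j$) are the additional axial weights with positive (resp.\ negative) zeroth coordinate. Admissibility is not affected by changing the sign of the zeroth coordinate. So it is enough to construct an NCCR when $m$ exceeds a bound depending only on $(\beta^i)_i$ and the chosen coordinates. We write
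\[
\gamma^j=\deg u_j,\qquad d=\sum_{j=1}^m\gamma^j_0 .
\]
Note that $\gamma^j_0\ge1$.

For $1\le s\le q$ let $I_s$ be the set of variables $x_i$ with $\beta^i_s>0$. These sets are disjoint. They are non-empty since the weights generate $A$ and add up to zero. All variables outside $\bigcup_sI_s$, including the $u_j$ and $v_j$, have degrees of kind (N).

Let $G=\Hom(A,k^*)$. If $J$ is a set of variables meeting every $I_s$, then $U_J\subset\Spec k[J]$ denotes the open set where for each $s$ some variable in $I_s\cap J$ is non-zero. On $[U_J/G]$ we have line bundles $\Oscr(\chi)$, $\chi\in A$, and a variable of degree $\beta$ defines a map $\Oscr(\chi)\to\Oscr(\chi+\beta)$. Taking for $J$ all variables of $S'$ (resp.\ $S$) gives a stack which we denote by $\Yscr'$ (resp.\ $\Yscr$). The stack $\Yscr'$ does not depend on the additional axial weights.

\begin{convention}\label{conv}
Until the end of \S\ref{sec:trunc} all sheaves carry an extra $\ZZ$-grading, in which every variable has degree one. In other words, they are equivariant for $G\times k^*$. We write $\Dscr(-)$ for the corresponding bounded derived category of coherent sheaves. Shifts of the extra grading are suppressed. They are allowed in sums of line bundles, in $\add$, and when generating a thick subcategory. Statements about $\Hom$ refer to the direct sum over all shifts, which is the ungraded $\Hom$.
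\end{convention}

We write $\Hom^i(F,F')=\Hom(F,F'[i])$. An object $T$ of a triangulated category is \emph{silting} if it generates the category as a thick subcategory and $\Hom^i(T,T)=0$ for $i>0$.

\subsection{Minimal complexes}

\begin{lemma}\label{lem:box}
Let $J$ be as above and put $a_s(J)=\sum_{x_i\in I_s\cap J}\beta^i_s$. For each $s$ let $K_s$ be an open interval of length $a_s(J)$ with irrational end points. Then the $\Oscr(\chi)$ with $\chi_s\in K_s$ for $1\le s\le q$ generate $\Dscr([U_J/G])$, and for any two of them
\[
\RHom(\Oscr(\chi),\Oscr(\chi'))=k[J]_{\chi'-\chi}.
\]
\end{lemma}
\begin{proof}
The variety $U_J$ is a product of punctured affine spaces and an affine space. By the K\"unneth formula, the cohomology of the cone of $k[J]\to R\Gamma(U_J,\Oscr)$ has a basis of Laurent monomials with two properties. For some $s$ all variables in $I_s\cap J$ have negative exponents, and the variables of kind (N) have non-negative exponents. The $s$-th coordinate of the degree of such a monomial is at most $-a_s(J)$, whereas $\chi'_s-\chi_s>-a_s(J)$. This proves the formula.

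The Koszul complex on $I_s\cap J$ is exact on $U_J$. It resolves any $\Oscr(\chi)$ by line bundles with $s$-th coordinate in $[\chi_s-a_s(J),\chi_s)$, and coresolves it by line bundles with $s$-th coordinate in $(\chi_s,\chi_s+a_s(J)]$. The coordinates with index different from $0$ and $s$ do not change. Hence our line bundles generate all $\Oscr(\chi)$, and these generate the derived category.
\end{proof}

It follows that every object $F$ is represented by a bounded complex of sums of the line bundles in Lemma \ref{lem:box}, and that morphisms are chain maps up to homotopy. Thanks to the extra grading we may choose the complex \emph{minimal}, meaning that the entries of its differential have no constant terms. The minimal complex is unique up to isomorphism. We say that $\chi$ \emph{occurs in $F$ in degree $i$} if $\Oscr(\chi)$ is a summand of its $i$-th term.

The multiplicities in the minimal complex are found by setting all variables equal to zero in any representing complex and taking cohomology. Therefore:
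\begin{equation}\label{eq:occur}
\parbox{0.82\textwidth}{if $F'\to F\to F''\to$ is a triangle and $\chi$ occurs in $F$ in degree $i$, then it occurs in $F'$ or in $F''$ in degree $i$.}
\end{equation}

On $\Yscr'$ and $\Yscr$ we always use the line bundles indexed by
\[
\Omega=\{\chi\in A\mid \delta<\chi_s<\delta+a_s\text{ for }1\le s\le q\},\qquad a_s=\sum_{x_i\in I_s}\beta^i_s,
\]
where $\delta$ is a fixed irrational number.

\subsection{The unstable strata}
The \emph{slope} of $x_i\in I_s$ is $\beta^i_0/\beta^i_s$. Let $\Sigma_s$ be the set of slopes in $I_s$ and put $\Pi=\Sigma_1\times\dots\times\Sigma_q$. For $p\in\Pi$ define
\[
\varphi_p(\chi)=\chi_0-\sum_{s=1}^qp_s\chi_s .
\]
We evaluate $\varphi_p$ on a variable by evaluating it on its degree.

Let $[U/G]$ be either $\Yscr'$ or $\Yscr$. Let $L_p\subset U$ be the locus where all variables with $\varphi_p>0$ vanish and, for each $s$, some variable of slope $p_s$ in $I_s$ is non-zero. Let $Z_p\subset L_p$ be the locus where the variables with $\varphi_p<0$ vanish as well. The projection $\pi:L_p\to Z_p$ is a vector bundle, and $L_p$ is the attracting set of $Z_p$ for a one-parameter subgroup of $G$ proportional to $\varphi_p$. The stack $\Zscr_p=[Z_p/G]$ is the same for $\Yscr'$ and $\Yscr$. It equals $[U_J/G]$, where $J$ is the set of variables with $\varphi_p=0$.

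For $x\in U$ let $p(x)_s$ be the largest slope of a variable in $I_s$ which is non-zero at $x$. If $x\in L_p$ then $p=p(x)$, so the $L_p$ are disjoint. If $x$ lies in the closure of $L_p$ then $p(x)\le p$ componentwise. In that case $\varphi_{p(x)}\le\varphi_p$ on elements of kind (N), and hence $x\in L_{p(x)}$. We fix a total order on $\Pi$ refining the componentwise order. Then the union of the $L_p$ over any initial segment of $\Pi$ is closed. Thus the $L_p$ form a Kempf--Ness stratification in the sense of \cite{HL}.

\begin{lemma}\label{lem:res}
The complement $\Xscr\subset\Yscr$ of all strata is the toric Deligne--Mumford stack of a simplicial subdivision, without new rays, of the cone defining $R$.
\end{lemma}
\begin{proof}
Choose $\theta\in A$ with $\theta_s>0$ for $s\ge1$ and $\varphi_p(\theta)>0$ for all $p$. For $x\in\Spec S$ let $C(x)\subset A_\RR$ be the cone spanned by the degrees of the variables which are non-zero at $x$. Then $x$ is $\theta$-semistable if and only if $\theta\in C(x)$. This fails for $x\notin U$, since then some coordinate $\chi_s$ with $s\ge1$ is $\le0$ on $C(x)$. It fails for $x\in L_p$, since then $\varphi_p\le 0$ on $C(x)$.

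For any other $x$ put $p=p(x)$. Some variable with $\varphi_p>0$ is non-zero at $x$, and its degree must be of kind (N). Adding non-negative multiples of the degrees of non-zero variables of slope $p_s$ in $I_s$, we find $(1,0,\dots,0)\in C(x)$. It follows that $\theta$ lies in the interior of $C(x)$, so $x$ is stable.

Hence $\Xscr$ is a GIT quotient stack of the spectrum of the Cox ring for which stability and semistability coincide. Such a quotient has the stated form \cite[Chapters 14, 15]{CLS}.
\end{proof}

\subsection{Windows}
The category $\Dscr(\Zscr_p)$ is the orthogonal direct sum of subcategories $\Dscr(\Zscr_p)^t$, where $t$ runs through the discrete group $\varphi_p(A)\subset\QQ$ and $\Oscr(\chi)$ belongs to the summand with $t=\varphi_p(\chi)$. For $F$ on $\Yscr'$ or $\Yscr$ let $F|_p^t$ be the component in $\Dscr(\Zscr_p)^t$ of the derived restriction of $F$. The \emph{$p$-weights} of $F$ are the $t$ with $F|_p^t\neq0$.

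We call $w\in\RR^\Pi$ \emph{generic} if its entries are irrational. We let $\Dscr^{<w}$ (resp.\ $\Dscr^{>w}$) be the thick subcategory of objects whose $p$-weights are $<w_p$ (resp.\ $>w_p$) for all $p$.

Let $\eta_p$ be the sum of the positive values of $\varphi_p$ on the variables. When we need to distinguish between $\Yscr'$ and $\Yscr$ we write $\eta'_p$ for the former, so that
\begin{equation}\label{eq:eta}
\eta_p=\eta'_p+d .
\end{equation}
We use the following form of the window theorem. Our weights are a negative multiple of those in \cite{HL}.

\begin{theorem}[{\cite[Theorems 2.10, 3.29]{HL}}]\label{thm:HL}
Consider $\Yscr'$ or $\Yscr$. Let $\Pi_0\subset\Pi$ be an initial segment, let $\Yscr^\circ$ be the complement of the corresponding strata, and let $w$ be generic.
\begin{enumerate}[\upshape(a)]
\item The objects whose $p$-weights lie in $(w_p-\eta_p,w_p)$ for all $p\in\Pi_0$ form a subcategory which restricts by an equivalence to $\Dscr(\Yscr^\circ)$.
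\item Assume that for all $p\in\Pi_0$ the $p$-weights of $F$ are $<w_p$ and those of $F'$ are $>w_p-\eta_p$. Then $\RHom(F,F')$ is unchanged by restriction to $\Yscr^\circ$.
\end{enumerate}
\end{theorem}

\section{Strategy}
By Proposition \ref{prop:nccr} it suffices to find a silting object on $\Xscr$. By Theorem \ref{thm:HL} we may instead find one in a window $\Wscr\subset\Dscr(\Yscr)$, which is defined by upper and lower bounds on the $p$-weights. There are four steps.
\begin{enumerate}
\item For special bounds, the conditions on the $p$-weights are equivalent to conditions on the terms of the minimal complex (\S\ref{sec:caps}). We take the lower bound of $\Wscr$ to be special. It then says that all terms lie in a set $\sB\subset\Omega$.
\item The upper bound of $\Wscr$ is now determined, and in general it is not special. We compare it with a smaller special bound, which says that all terms lie in a set $\sA\subset\Omega$. The two upper bounds differ by a semi-orthogonal component $\Escr$ (\S\ref{sec:slices}).
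\item For large $m$ the category $\Escr$ has a silting object $E$ in which terms outside $\sA$ occur only in degrees $\ge0$, and terms outside $\sB$ occur only in degrees $<0$ (Proposition \ref{prop:gap}).
\item The part of $E$ in degrees $\ge0$, together with the line bundles indexed by $\sA\cap\sB$, is a silting object of $\Wscr$ (\S\ref{sec:trunc}).
\end{enumerate}

\section{Concave and convex bounds}\label{sec:caps}
Everything in this section holds on both $\Yscr'$ and $\Yscr$.

For $\sigma\in\Sigma_s$ let $a_{s,\sigma}$ be the sum of the $\beta^i_s$ over the $x_i\in I_s$ of slope $\sigma$. Divide $(\delta,\delta+a_s)$ into consecutive open intervals $K_{s,\sigma}$ of length $a_{s,\sigma}$, in order of \emph{decreasing} $\sigma$. All end points are irrational. Let $f_s$ be a continuous function with slope $\sigma$ on $K_{s,\sigma}$. It is concave, so there are constants $c_{s,\sigma}$ with
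\[
f_s(y)=\min_{\sigma\in\Sigma_s}(\sigma y+c_{s,\sigma}).
\]
Given $c\in\RR$, put
\[
f(\chi)=c+\sum_{s=1}^qf_s(\chi_s),\qquad w^f_p=c+\sum_{s=1}^qc_{s,p_s}.
\]
We only use values of $c$ for which $w^f$ is generic. For $\chi\in\Omega$ we have
\begin{equation}\label{eq:max}
\chi_0-f(\chi)=\max_{p\in\Pi}\bigl(\varphi_p(\chi)-w^f_p\bigr),
\end{equation}
and the maximum is attained only at the $p$ for which $\chi_s\in K_{s,p_s}$ for all $s$.

Ordering the intervals by \emph{increasing} slope instead, we obtain in the same way a convex function $g$ and a generic vector $w^g$ with $\chi_0-g(\chi)=\min_p(\varphi_p(\chi)-w_p^g)$.

\begin{lemma}\label{lem:cap}
An object $F$ lies in $\Dscr^{<w^f}$ if and only if every $\chi$ occurring in $F$ satisfies $\chi_0<f(\chi)$. It lies in $\Dscr^{>w^g}$ if and only if every $\chi$ occurring in $F$ satisfies $\chi_0>g(\chi)$.
\end{lemma}
\begin{proof}
We prove the first statement; the second is symmetric. The ``if'' direction follows from \eqref{eq:max}.

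Conversely, let $0\neq F\in\Dscr^{<w^f}$. Among the $\chi$ occurring in $F$ choose one for which $e=\chi_0-f(\chi)$ is maximal. Let $p$ attain the maximum in \eqref{eq:max} for this $\chi$, and put $t=\varphi_p(\chi)=w_p^f+e$. If $\chi'$ occurs in $F$ and $\varphi_p(\chi')=t$, then by maximality of $e$ the maximum in \eqref{eq:max} for $\chi'$ is attained at $p$ as well. Hence $\chi'_s\in K_{s,p_s}$ for all $s$.

So $F|_p^t$ is represented by a non-zero complex of line bundles $\Oscr(\chi')$ with $\chi'_s\in K_{s,p_s}$, whose differential has no constant terms. The intervals $K_{s,p_s}$ have exactly the lengths required by Lemma \ref{lem:box} for $\Zscr_p$. Thus this complex is a minimal complex on $\Zscr_p$, and $F|_p^t\neq0$. It follows that $t<w^f_p$, that is, $e<0$.
\end{proof}

We now fix $g$ and put $w^+=w^g+\eta'$. Next we fix $f$, taking $c$ so small that for every $p$ there is an element of $\varphi_p(A)$ greater than $w_p^f$ and less than $w_p^+$. These choices depend only on $\Yscr'$. On $\Yscr$ we define
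\[
\Wscr=\Dscr^{<w^+}\cap\Dscr^{>w^g-d}.
\]
By \eqref{eq:eta} and Theorem \ref{thm:HL}(a), restriction is an equivalence
\begin{equation}\label{eq:window}
\Wscr\cong\Dscr(\Xscr).
\end{equation}
Finally put
\[
\sA=\{\chi\in\Omega\mid\chi_0<f(\chi)\},\qquad \sB=\{\chi\in\Omega\mid\chi_0>g(\chi)-d\}.
\]
The set $\sA\cap\sB$ is finite. By Lemma \ref{lem:cap}, applied to $f$ and $g-d$, the category $\Dscr^{<w^f}$ (resp.\ $\Dscr^{>w^g-d}$) consists of the objects in which only elements of $\sA$ (resp.\ $\sB$) occur.

\section{Raising the upper bound}\label{sec:slices}

\subsection{A single step}
We work on $\Yscr'$ or $\Yscr$. Let $\tilde w$ and $w$ be generic vectors which differ only at one $p\in\Pi$. Assume that exactly one $t\in\varphi_p(A)$ satisfies $\tilde w_p<t<w_p$.

Let $\Yscr^\circ$ be the complement of the strata preceding $p$, and let $\iota:[L_p/G]\to\Yscr^\circ$ be the inclusion, which is a closed immersion. For $Q\in\Dscr(\Zscr_p)^t$ let $\Phi(Q)$ be the extension of $\iota_*\pi^*Q$ whose $p'$-weights lie in $(w_{p'}-\eta_{p'},w_{p'})$ for all $p'$ preceding $p$. By Theorem \ref{thm:HL}(a) this defines an exact functor $\Phi$. The next lemma is a version of the decompositions in \cite{HL,BFK}.

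\begin{lemma}\label{lem:slice}
We have $\Phi(Q)\in\Dscr^{<w}$ and $\Phi(Q)|_p^t=Q$. For $F\in\Dscr^{<w}$, restriction gives an isomorphism
\begin{equation}\label{eq:adj}
\RHom(F,\Phi(Q))\cong\RHom_{\Zscr_p}(F|_p^t,Q).
\end{equation}
In particular $\Phi$ is fully faithful and $\RHom(\Dscr^{<\tilde w},\Phi(Q))=0$. Every $F\in\Dscr^{<w}$ fits in a triangle $\tilde F\to F\to\Phi(F|_p^t)\to$ with $\tilde F\in\Dscr^{<\tilde w}$.
\end{lemma}
\begin{proof}
The bounds on the weights at earlier strata hold by construction. Later strata are disjoint from the support of $\Phi(Q)$. At $p$ we use the Koszul resolution of $L_p$. The conormal bundle is a sum of line bundles $\Oscr(-\beta)$ with $\varphi_p(\beta)>0$. So the $p$-weights of $\Phi(Q)$ are $\le t$, and the component of weight $t$ is $Q$.

By Theorem \ref{thm:HL}(b) and adjunction, the left-hand side of \eqref{eq:adj} equals $R\Gamma([L_p/G],H)$ with $H=F^\vee|_{L_p}\otimes\pi^*Q$. The $p$-weights of $H$ are $\ge0$.

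Let $\mathcal I$ be the ideal of $Z_p$ in $L_p$. It is generated by variables with $\varphi_p<0$, so the $p$-weights of $\mathcal I^j/\mathcal I^{j+1}$ are at least $j\epsilon$ for some $\epsilon>0$. Hence $R\Gamma(H\otimes\mathcal I^j/\mathcal I^{j+1})=0$ for $j\ge1$. Moreover $H$ is a bounded complex of sums of line bundles $\Oscr(\chi)$, and $\pi_*(\Oscr(\chi)\otimes\mathcal I^j)$ has only positive weights for $j\gg0$. So $R\Gamma(H\otimes\mathcal I^j)=0$ for $j\gg0$. We conclude that $R\Gamma([L_p/G],H)=R\Gamma(\Zscr_p,H|_{\Zscr_p})$, which is \eqref{eq:adj}.

The identity of $F|_p^t$ corresponds under \eqref{eq:adj} to a map $F\to\Phi(F|^t_p)$ which becomes an isomorphism after applying $(-)|_p^t$. Its cone therefore lies in $\Dscr^{<\tilde w}$. The other assertions are immediate from \eqref{eq:adj}.
\end{proof}

\subsection{The category $\Escr$}
Choose generic vectors $w^f=w^0,w^1,\dots,w^l=w^+$ such that each pair $(w^{j-1},w^j)$ is of the type just considered, for some $(p,t)$ depending on $j$. Let $Q_j$ be the sum of the finitely many $\Oscr(\chi)$ on $\Zscr_p$ with $\varphi_p(\chi)=t$ and $\chi_s\in K_{s,p_s}$ for all $s$. By Lemma \ref{lem:box} it generates $\Dscr(\Zscr_p)^t$, and $\RHom(Q_j,Q_j)$ is concentrated in degree zero.

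Let $E'_j\in\Dscr(\Yscr')$ and $E_j\in\Dscr(\Yscr)$ be the images of $Q_j$ under the respective functors $\Phi$. Let $\Escr\subset\Dscr(\Yscr)$ be the thick subcategory generated by $E_1,\dots,E_l$. Lemma \ref{lem:slice} gives the following.
\begin{enumerate}
\item[(E1)] $\RHom(E_i,E_j)=0$ for $i<j$, and $\RHom(E_j,E_j)$ is concentrated in degree zero.
\item[(E2)] $\Escr\subset\Dscr^{<w^+}$ and $\RHom(\Dscr^{<w^f},\Escr)=0$.
\item[(E3)] Every $F\in\Dscr^{<w^+}$ fits in a triangle $N\to F\to F^\sharp\to$ with $N\in\Dscr^{<w^f}$ and $F^\sharp\in\Escr$.
\end{enumerate}
For (E3) one applies the lemma $l$ times and uses the octahedral axiom. By (E2) and (E3) we have a semi-orthogonal decomposition of $\Dscr^{<w^+}$, so $F\mapsto F^\sharp$ is an exact functor.

\begin{lemma}\label{lem:koszul}
$E_j$ is the tensor product of the pullback of $E'_j$ with the Koszul complex on $u_1,\dots,u_m$.
\end{lemma}
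\begin{proof}
The stratum $L_p$ for $\Yscr$ is the product of the corresponding stratum for $\Yscr'$ with the locus $\{u=0\}$ in $\Spec k[u,v]$. So the tensor product restricts to $\iota_*\pi^*Q_j$ on $\Yscr^\circ$. For every $p'$ the Koszul complex has $p'$-weights in $[-d,0]$. By \eqref{eq:eta} the tensor product therefore satisfies the weight conditions which characterize $E_j$.
\end{proof}

\subsection{Separating the terms}
Choose an integer $C\ge1$ such that the minimal complexes of $E'_1,\dots,E'_l$ lie in degrees $[-C,C]$, and such that each $\chi$ occurring in them satisfies
\begin{equation}\label{eq:C}
g(\chi)-C<\chi_0<f(\chi)+C .
\end{equation}
The integers $l$ and $C$ depend only on $\Yscr'$ and the choices made for it. They do not depend on the additional axial weights.

\begin{proposition}\label{prop:gap}
Assume $m\ge(3l+2)C$. Then $E=\bigoplus_{j=1}^lE_j[-3Cj]$ is a silting object of $\Escr$. Elements outside $\sA$ occur in $E$ only in degrees $\ge0$, and elements outside $\sB$ occur in $E$ only in degrees $<0$.
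\end{proposition}
\begin{proof}
For $I\subset\{1,\dots,m\}$ put $\gamma^I=\sum_{h\in I}\gamma^h$. The tensor product in Lemma \ref{lem:koszul}, formed with the minimal complex of $E'_j$, is again minimal. So the elements occurring in $E_j$ are the $\chi-\gamma^I$, in degree $i-|I|$, where $\chi$ occurs in $E'_j$ in degree $i$. In particular the minimal complex of $E_j$ lies in degrees $\le C$. Note that $f$ and $g$ take the same values on $\chi$ and on $\chi-\gamma^I$.

If $\chi-\gamma^I\notin\sA$, then \eqref{eq:C} gives $|I|\le\gamma^I_0<C$. So
\begin{equation}\label{eq:notA}
\text{elements outside $\sA$ occur in $E_j$ only in degrees $>-2C$.}
\end{equation}
If $\chi-\gamma^I\notin\sB$, then \eqref{eq:C} gives $m-|I|\le d-\gamma^I_0<C$. So
\begin{equation}\label{eq:notB}
\text{elements outside $\sB$ occur in $E_j$ only in degrees $<2C-m$.}
\end{equation}
The shift $[-3Cj]$ raises degrees by $3Cj$. Since $3C\le3Cj\le m-2C$, the last sentence of the proposition follows.

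We filter the minimal complex of $E_i$ by its terms in order to bound $\RHom(E_i,E_j)$. By (E2) the terms indexed by $\sA$ contribute nothing. The others lie in degrees $>-2C$ by \eqref{eq:notA}, and $\RHom(\Oscr(\chi),E_j)$ lies in degrees $\le C$ for all $\chi\in\Omega$. Hence
\[
\Hom^r(E_i,E_j)=0\qquad\text{for }r\ge3C .
\]
For $i>j$ and $r>0$ this yields
\[
\Hom^r(E_i[-3Ci],E_j[-3Cj])=\Hom^{r+3C(i-j)}(E_i,E_j)=0.
\]
For $i\le j$ the same vanishing holds by (E1). So $E$ is silting.
\end{proof}

\section{A silting object in the window}\label{sec:trunc}
From now on $m\ge(3l+2)C$. We identify objects of $\Dscr(\Yscr)$ with their minimal complexes, and write $\sigma^{\ge0}$, $\sigma^{<0}$, etc.\ for brutal truncations. Put
\[
P=\bigoplus_{\chi\in\sA\cap\sB}\Oscr(\chi),\qquad V=\sigma^{\ge0}E,\qquad T=P\oplus V .
\]
There is a triangle
\begin{equation}\label{eq:V}
N_0\to V\to E\to,\qquad N_0=(\sigma^{<0}E)[-1].
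\end{equation}
The complex $N_0$ lies in degrees $\le0$, and by Proposition \ref{prop:gap} its terms are indexed by $\sA$. Hence $V\in\Dscr^{<w^+}$ and $V^\sharp=E$. By the same proposition the terms of $V$ are indexed by $\sB$. Thus $T\in\Wscr$.

Since $T$ lies in degrees $\ge0$ and morphisms are chain maps up to homotopy, we have
\begin{equation}\label{eq:van}
\Hom^i(T,N)=0\quad\text{for $i>0$ and every minimal complex $N$ in degrees $\le0$.}
\end{equation}

\begin{lemma}\label{lem:presilting}
$\Hom^i(T,T)=0$ for $i>0$.
\end{lemma}
\begin{proof}
Let $i>0$. By \eqref{eq:van} we have $\Hom^i(T,P)=0$ and $\Hom^i(T,N_0)=0$. So by \eqref{eq:V} it suffices to show that $\Hom^i(T,E)=0$. Now (E2) gives $\RHom(P,E)=0$ and $\RHom(N_0,E)=0$. Hence $\Hom^i(T,E)=\Hom^i(E,E)$, which vanishes by Proposition \ref{prop:gap}.
\end{proof}

\begin{lemma}\label{lem:gen}
$T$ generates $\Wscr$.
\end{lemma}
\begin{proof}
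Put $\Mscr=\add E$ and let $F\in\Wscr$. Since $\Mscr$ is a silting subcategory of $\Escr$, there are integers $a$ and $r\ge0$ with
\[
F^\sharp\in\Mscr[a]*\Mscr[a+1]*\dots*\Mscr[a+r-1],
\]
where $*$ denotes the formation of extensions \cite[Proposition 2.8]{IY}. We show by induction on $r$ that $F$ lies in the thick subcategory generated by $T$.

If $r=0$ then $F^\sharp=0$, so $F\in\Dscr^{<w^f}\cap\Dscr^{>w^g-d}$. By Lemma \ref{lem:cap} all terms of $F$ lie in $\add P$, and we are done.

Let $r>0$. After shifting $F$ we may assume $a=0$. Consider the triangle $N\to F\to F^\sharp\to$ from (E3). By Lemma \ref{lem:cap} only elements of $\sA$ occur in $N$. By Proposition \ref{prop:gap} and \eqref{eq:occur}, elements outside $\sB$ occur in $F^\sharp$ only in degrees $<0$. They do not occur in $F$ at all. Applying \eqref{eq:occur} to $F^\sharp[-1]\to N\to F\to$, we see that they occur in $N$ only in degrees $\le0$. So the terms of $\sigma^{>0}N$ lie in $\add P$.

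We may therefore replace $F$ by the cone of $\sigma^{>0}N\to F$. The new object lies in $\Wscr$, it has the same $F^\sharp$, and $N$ is replaced by $\sigma^{\le0}N$. So we may assume that $N$ lies in degrees $\le0$.

Choose a triangle
\[
E_*\xrightarrow{\ \alpha\ }F^\sharp\to F''\to\qquad\text{with }E_*\in\Mscr,\quad F''\in\Mscr[1]*\dots*\Mscr[r-1].
\]
Put $V_*=\sigma^{\ge0}E_*$. By uniqueness of minimal complexes $V_*\in\add V$, and as in \eqref{eq:V} we have $V_*^\sharp=E_*$. By \eqref{eq:van} we have $\Hom^1(V_*,N)=0$. So the composition $V_*\to E_*\to F^\sharp$ lifts to a map $\tilde\alpha:V_*\to F$, and $\tilde\alpha^\sharp=\alpha$.

The cone $F_1$ of $\tilde\alpha$ lies in $\Wscr$ and satisfies $F_1^\sharp\cong F''$. By induction $F_1$ is generated by $T$, and hence so is $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Carry out the above constructions for both signs of the zeroth coordinate, and let $m_0$ be twice the larger of the two numbers $(3l+2)C$. If $R$ has at least $m_0$ additional axial weights, then $m\ge(3l+2)C$ for one of the two signs.

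For this sign, Lemmas \ref{lem:presilting} and \ref{lem:gen} together with \eqref{eq:window} show that $T|_\Xscr$ is a silting object of $\Dscr(\Xscr)$. After forgetting the extra grading it still has no positive self-extensions. It also still generates all $\Oscr(\chi)$, and hence all of $D^b(\operatorname{coh}\Xscr)$. Now apply Lemma \ref{lem:res} and Proposition \ref{prop:nccr}.
\end{proof}

\section{Example}\label{sec:example}
Let $q\ge2$. Let $e_0,\dots,e_q$ be the standard basis of $A=\ZZ^{q+1}$ and put $e=e_1+\dots+e_q$. Consider the admissible elements
\[
e_s,\quad e_s+e_0,\quad e_s+3e_0\quad(1\le s\le q),\qquad -e,\quad -e-qe_0,\quad -e-3qe_0,
\]
together with $m\ge2$ copies of each of $e_0$ and $-e_0$. These elements add up to zero, and after deleting any one of them the others still generate $A$ as a monoid. So they are the weights of a Gorenstein toric ring $R_{q,m}$ of dimension $2q+2m+2$ with class group $\ZZ^{q+1}$.

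The line through $e_1$ contains a single weight, so the weights are not quasi-symmetric for any $m$. The nullcone in $\Spec S$ contains the coordinate subspace given by the $2q+m$ weights with positive zeroth coordinate. Its dimension therefore exceeds $\dim G+1$, so the criterion of \cite{SVdB1} does not apply either. By Theorem \ref{main}, for each $q$ the ring $R_{q,m}$ has an NCCR for all but finitely many $m$.

\appendix
\section{Silting objects and NCCRs}\label{app}

\begin{proposition}\label{prop:nccr}
Let $R$ be a Gorenstein toric ring, and let $\Xscr$ be the toric Deligne--Mumford stack of a simplicial subdivision, without new rays, of its cone. If $T$ is a silting object of $D^b(\operatorname{coh}\Xscr)$, then $\Lambda=\End_\Xscr(T)$ is an NCCR of $R$.
\end{proposition}
\begin{proof}
The stack $\Xscr$ is proper over $\Spec R$. So $L=\RHom_\Xscr(T,T)$ has finitely generated cohomology over $R$, and by hypothesis this cohomology lies in degrees $\le0$. The Serre functor of $\Xscr$ relative to $R$ is the identity \cite[Appendix A]{SVdB2}, which gives
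\[
L\cong\RHom_R(L,R).
\]
The right-hand side lies in degrees $\ge0$. Hence $L=\Lambda$ and $\Ext^i_R(\Lambda,R)=0$ for $i>0$. As $R$ is Gorenstein, $\Lambda$ is maximal Cohen--Macaulay.

The stack $\Xscr\times\Xscr$ is smooth and its derived category is generated by external products of line bundles, hence by $T^\vee\boxtimes T$. In particular the pushforward of $\Oscr_\Xscr$ along the finite diagonal is generated by $T^\vee\boxtimes T$. This means that $\Lambda$ is a perfect bimodule over itself. So it has finite global dimension.

Since there are no new rays, $\Xscr$ and $\Spec R$ share a smooth open subscheme $W$ whose complement has codimension $\ge2$ in both. On $W$ the complex $T^\vee\otimes T$ is the sheaf associated with $\Lambda$. This sheaf is locally free, because $\Lambda$ is maximal Cohen--Macaulay. Hence each derived fibre of $T|_W$ is concentrated in a single degree, and after a shift $T|_W$ is a vector bundle. Put $M=\Gamma(W,T)$. The reflexive $R$-algebras $\Lambda$ and $\End_R(M)$ agree on $W$, so they are isomorphic.
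\end{proof}

\end{document}
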